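# Efficient estimation of marginal distributions and U-parameters under long-range dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $Y_i=G(X_i)$, where $G$ is an unknown increasing function and $(X_i)$ is a stationary Gaussian sequence whose unknown spectral density is of order $|\lambda|^{D-1}L(1/|\lambda|)$, $0<D<1$. The empirical distribution function of the $Y_i$ contains about $1/D$ error terms larger than $n^{-1/2}$. They cause the slow rates and the non-Gaussian limits of $U$-processes. We prove that at most two of these terms are intrinsic. A rank-based estimator, which maximizes a concave function, recovers $G^{-1}$ up to an affine map at the rate $\sqrt n$ for every $D$. Its limit is Gaussian and attains the information bound, even the bound for a known spectral density. When the correlation function is known or of ARFIMA type, only one slow term remains, and we determine the optimal rate of estimation of $U$-parameters. As applications, the center of a smooth symmetric distribution can be estimated at the rate $\sqrt n$ unless the distribution is Gaussian. For Gaussian ARFIMA data, reweighted versions of the sample correlation integral and of the Shamos scale estimator are asymptotically normal at the rate $\sqrt n$ for every $D$.

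## 1. Introduction

For independent observations with an unknown distribution, the $U$-statistics of Hoeffding (1948) converge at the rate $\sqrt n$ and are efficient. Long-range dependence changes their behavior. Building on Taqqu (1975, 1979) and Dobrushin and Major (1979), Dehling and Taqqu (1989) showed that the empirical process of a function of a long-memory Gaussian sequence can converge at a slower rate. This rate is determined by a Hermite rank, and the limit is then non-Gaussian when the rank exceeds one. Lévy-Leduc, Boistard, Moulines, Taqqu and Reisen (2011a) proved central and non-central limit theorems for $U$-processes of rank one or two. Later work covers two-sample statistics [Dehling, Rooch and Wendler (2017)], classes of functions [Buchsteiner (2018)] and Hilbert-valued variables [Düker, Ruiz-Medina and Zoubouloglou (2026)].

Lévy-Leduc et al. (2011a, 2011b) drew a statistical conclusion from their theorems. For Gaussian data, the Hodges-Lehmann estimator has the same limit as the sample mean. For $D<1/2$, the Shamos estimator has the same limit as the sample standard deviation. Beran (1991) had found a similar equivalence for $M$-estimators. These results compare one empirical estimator with another. They leave open how well the parameters can be estimated, and whether the slow rates belong to the problem or to the estimators. Optimality is understood in parametric Gaussian models [Adenstedt (1974), Dahlhaus (1989)], but to our knowledge not when the marginal distribution is unknown. We study this question under the following assumptions.

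**(A1)** $(X_i)_{i\in\mathbb Z}$ is a stationary Gaussian sequence with mean $0$, variance $1$ and a spectral density $f$ such that
$$C^{-1}\le \frac{f(\lambda)}{|\lambda|^{D-1}L(1/|\lambda|)}\le C,\qquad 0<|\lambda|\le\pi .$$
Here $0<D<1$, and $L$ is slowly varying at infinity and locally bounded away from $0$ and $\infty$.

**(A2)** The observations are $Y_i=G(X_i)$, $1\le i\le n$, where $G$ is continuous and strictly increasing.

Assumption (A1) is a spectral form of long-range dependence. It covers fractional Gaussian noise and ARFIMA processes, and it requires no smoothness of $f$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Let $F$ be the distribution function of $Y_1$, and put $T=\Phi^{-1}\circ F$, so that $X_i=T(Y_i)$. In terms of the orthonormal Hermite polynomials $h_k$, the empirical distribution function satisfies
$$F_n(G(x))=\Phi(x)-\varphi(x)\sum_{k\ge1}\frac{S_k}{\sqrt k}\,h_{k-1}(x),\qquad S_k=\frac1n\sum_{i=1}^nh_k(X_i). \tag{1}$$
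If $kD<1$, then $S_k$ is of order $n^{-kD/2}$, up to a slowly varying factor.

Our main result, Theorem 1, removes all these slow terms except a shift and a change of scale of the Gaussian variable. The remaining error is of order $n^{-1/2}$ and asymptotically Gaussian. The estimator uses no knowledge of $D$ or $f$. Theorem 2 shows that its covariance is optimal. It also shows that the shift cannot be estimated at a better rate than by a sample mean and that, when $f$ is unknown and $D<1/2$, the scale cannot be estimated at a better rate than by a sample variance.

The closest earlier work concerns copula models. Klaassen and Wellner (1997) and Segers, van den Akker and Werker (2014) treat independent vectors with a Gaussian copula. Chen, Fan and Tsyrennikov (2006) improve on the empirical marginals by sieve maximum likelihood, and Chen, Wu and Yi (2009) do so for mixing Markov chains with a parametric copula. In those settings the empirical distribution function already converges at the rate $\sqrt n$. Here the rate itself has to be repaired, and the copula is nonparametric. We borrow the transformation likelihood of Box and Cox (1964), the use of a sieve, and the Gaussian integration by parts of Stein's method [Nourdin and Peccati (2012)]. The relation between shifts and Hermite coefficients used in Section 3 also underlies Bai and Taqqu (2018).

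Section 2 defines the estimator and states the two theorems. Section 3 derives their consequences for $U$-processes. Section 4 treats location, dependence and scale parameters. The theorems are proved in Section 5.

## 2. Main results

Integrals over frequencies are taken on $[-\pi,\pi]$ with respect to $d\lambda/2\pi$. Thus $\rho(j)=\mathbb E(X_0X_j)=\int e^{ij\lambda}f$, and the $k$-fold convolution $f^{*k}$ has Fourier coefficients $\rho(j)^k$. The Fejér kernel is $\mathcal K_m(\lambda)=\sum_{|j|<m}(1-|j|/m)e^{ij\lambda}$. With independent standard normal variables $\xi_k$, define
$$\gamma_k=\int\frac{f^{*k}}{f},\qquad \mathbb G(x)=\sum_{k\ge2}\frac{\xi_k\,h_k(x)}{\sqrt{k+\gamma_k}} . \tag{2}$$
One has $\gamma_1=1$, and the $\gamma_k$ are bounded by (12) below.

Put $K=\lfloor\log\log n\rfloor$. The estimator is built in three steps.

*Normal scores.* Clip $F_n$ to the interval $[n^{-2/3},1-n^{-2/3}]$ and apply $\Phi^{-1}$. Call the resulting function $T_n$, and set $t_i=T_n(Y_i)$.

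*A filter.* Let $\hat g$ be $1/K$ plus the Fejér mean of order $K$ of the periodogram of the increments:
$$\hat g(\lambda)=\frac1K+\sum_{|j|<K}\Big(1-\frac{|j|}K\Big)e^{ij\lambda}\,\frac1n\sum_{i=1}^{n-1-|j|}(t_{i+1}-t_i)(t_{i+|j|+1}-t_{i+|j|}).$$
Then $\hat g\ge1/K$. Let $\hat q=\mathcal K_{K^4}*(1/\hat g)$, with Fourier coefficients $\hat q_j$.

*A polynomial correction.* Let $\hat P$ maximize the concave function
$$\Lambda_n(P)=\frac1n\sum_{i=1}^n\log P'(t_i)-\frac1{2n}\sum_{i,j=1}^{n-1}\hat q_{i-j}\{P(t_{i+1})-P(t_i)\}\{P(t_{j+1})-P(t_j)\} \tag{3}$$
over the polynomials of degree at most $K$ with $P(0)=0$ and $P'(t_i)>0$ for all $i$. If there is no unique maximizer, or if it is not increasing on the range of $T_n$, let $\hat P$ be the identity. The estimator is
$$\hat T=\hat P\circ T_n .$$

For $x\in\mathbb R^n$, write $\hat r_j(x)=n^{-1}\sum_{i\le n-j}(x_i-\bar x)(x_{i+j}-\bar x)$. Put $\hat c=|1-e^{i\lambda}|^2\hat q$ and $\hat\kappa=\int\hat cf$. The number $\hat\kappa$ is a statistic when $\rho$ is known. Spaces of cadlag functions carry the uniform norm.

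**Theorem 1.** *Assume (A1) and (A2). There are random variables $a_n$ and $b_n>0$ such that $\tilde T=(\hat T-a_n)/b_n$ has the following properties.*

*(i) The process $\sqrt n\{\Phi(\tilde T(G(x)))-\Phi(x)\}$ converges weakly in $\mathcal D([-\infty,\infty])$ to the continuous Gaussian process $\varphi(x)\mathbb G(x)$. In particular, $\sqrt n\{\tilde T(G(x))-x\}$ converges weakly to $\mathbb G$ on compact intervals.*

*(ii) Put $\tilde X_i=\tilde T(Y_i)$. For every summable sequence $\pi_j\ge0$,*
$$\sum_{j=0}^{n-1}\pi_j\,|\hat r_j(\tilde X)-\hat r_j(X)|=o_P(n^{-1/2}). \tag{4}$$
*For deterministic weights with $\sum_iw_i^2=O(1/n)$ and every $\epsilon>0$,*
$$\sum_{i=1}^nw_i(\tilde X_i-X_i)=O_P(n^{-1/2+\epsilon}). \tag{5}$$

*(iii) Jointly with (i), $\sqrt n(\hat\kappa^{-1/2}/b_n-1)$ converges in distribution to $\xi_1/\sqrt2$.*

The proof is in Section 5.2 and uses the lemmas of Section 5.1.

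**Remark 1.** For $k\ge2$, the theorem replaces the coefficient $S_{k+1}/\sqrt{k+1}$ of (1) by a variable with asymptotic variance $1/\{n(k+\gamma_k)\}$, however small $D$ is. The reason is that the $k$th likelihood equation involves the average of
$$(c*X)_i\,h_k(X_i)-h_k'(X_i),$$
where the filter $c$ approximates $1/f$ and vanishes at frequency zero. This average has variance $O(1/n)$, although the average of its second term alone may not.

We turn to lower bounds. Let $\mathcal U$ be the space of smooth functions $u$ with $u'$ and $u''$ bounded and $\int u\varphi=0$. With $u_k=\int uh_k\varphi$, put
$$I(u)=\sum_{k\ge1}(k+\gamma_k)u_k^2,\qquad F_{n,u}=\Phi\big(T+n^{-1/2}u(T)\big).$$
Let $F_{\mu,\sigma}=\Phi((T-\mu)/\sigma)$, which is the distribution function of $G(\mu+\sigma X_1)$. Finally, let $\Sigma_n$ be the covariance matrix of $(X_1,\dots,X_n)$, and put $\Omega_n=\Sigma_n^{-1}$ and $\tau_n^2=1/(\mathbf 1'\Omega_n\mathbf 1)$.

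**Theorem 2.** *Assume (A1) and (A2).*

*(i) Keep $f$ fixed. For $u\in\mathcal U$, the log-likelihood ratio of $F_{n,u}$ to $F$ equals, under $F$,*
$$-\Delta_n(u)-\tfrac12I(u)+o_P(1), \tag{6}$$
*where $\Delta_n(u)$ is linear in $u$ and converges in distribution to $\mathcal N(0,I(u))$.*

*Let $\vartheta$ be a real parameter such that $\sqrt n\{\vartheta(F_{n,u})-\vartheta(F)\}\to\dot\vartheta(u)$, where $\dot\vartheta$ is linear and continuous for the norm $I^{1/2}$. Then, for all estimators $\vartheta_n$ and every continuous loss $\ell\ge0$ that is a nondecreasing function of the absolute value,*
$$\sup_{\substack{\mathcal U_0\subset\,\mathcal U\\ \mathcal U_0\ \mathrm{finite}}}\liminf_n\max_{u\in\mathcal U_0}\mathbb E_{n,u}\,\ell\big(\sqrt n\{\vartheta_n-\vartheta(F_{n,u})\}\big)\ge\mathbb E\,\ell(\sqrt V\xi_1),\qquad V=\sum_{k\ge1}\frac{\dot\vartheta(h_k)^2}{k+\gamma_k}. \tag{7}$$

*(ii) Keep $f$ fixed. The family $\{F_{\mu,1}:\mu\in\mathbb R\}$ admits a sufficient statistic with law $\mathcal N(\mu,\tau_n^2)$, and $\tau_n^2\asymp n^{-D}L(n)$.*

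*(iii) There are spectral densities $f_n$ with $\int f_n=1$ and $f/2\le f_n\le2f$, and numbers $\sigma_n'$ with $\sigma_n'-1\asymp\tau_n^2$, such that the Kullback-Leibler divergence of the law of the sample under $(F_{0,\sigma_n'},f_n)$ from its law under $(F,f)$ stays bounded.*

The proof is in Section 5.3.

**Remark 2.** Consider a smooth parameter that depends on $T$ only up to affine maps, such as $\{T(y_3)-T(y_1)\}/\{T(y_2)-T(y_1)\}$. It has $\dot\vartheta(h_1)=0$, and its plug-in estimator based on $\hat T$ has the limit $\dot\vartheta(\mathbb G)$, of variance $V$. The limit is the same under the alternatives $F_{n,u}$; see Section 5.3. Hence $\hat T$ is efficient, and ignorance of $f$ costs nothing for such parameters.

**Remark 3.** The monotonicity of $G$ and the Gaussianity of $(X_i)$ are essential to the proof. The tuning constants were chosen to keep the proof short, and no claim is made about finite samples or about resistance to outliers.

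## 3. Asymptotic behavior of reweighted U-processes

To estimate $F$ itself, one must choose a center $\hat m$ and a scale $\hat s>0$. Define
$$\hat F=\Phi\big((\hat T-\hat m)/\hat s\big)$$
on $[\min_iY_i,\max_iY_i)$, with $\hat F=0$ to the left of this interval and $\hat F=1$ to its right. Thus $\hat F$ is a reweighting of the sample. Put
$$\mu_n=(\hat m-a_n)/b_n,\qquad\sigma_n=\hat s/b_n .$$
For instance, let $\hat m$ and $\hat s$ be the sample mean and standard deviation of the $\hat T(Y_i)$. By (4) and (5), $\mu_n$ and $\sigma_n$ then behave like the sample mean and standard deviation of the unobserved $X_i$.

Let $\psi(y,y',r)$, $r\in\mathcal R$, be symmetric Borel kernels whose supremum and total variation in $y$ are bounded uniformly in $(y',r)$. Examples are $\mathbb 1\{y+y'\le2r\}$ and $\mathbb 1\{|y-y'|\le r\}$. Define
$$U(F,r)=\iint\psi(y,y',r)\,dF(y)\,dF(y'),\qquad\psi_1(x,r)=\int\psi(G(x),y',r)\,dF(y'),$$
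$$\dot U(u,r)=-2\int\varphi(x)u(x)\,\psi_1(dx,r). \tag{8}$$

**Corollary 3.** *Assume (A1) and (A2), and suppose that $|\mu_n|+|\sigma_n-1|=O_P(n^{-\epsilon})$ for some $\epsilon>0$. Then*
$$\sqrt n\,\{U(\hat F,r)-U(F_{\mu_n,\sigma_n},r)\},\qquad r\in\mathcal R,$$
*converges weakly in $\ell^\infty(\mathcal R)$ to the Gaussian process $\dot U(\mathbb G,r)$.*

*Proof.* We may take $G$ to be the identity. Let $\Theta_n(v)=\Phi((\Phi^{-1}(v)-\mu_n)/\sigma_n)$. Its derivative tends to $1$ in probability, uniformly on $[1/n,1-1/n]$, and it varies by $O_P(1/n)$ outside this interval. We have $F_{\mu_n,\sigma_n}=\Theta_n(\Phi)$. We also have $\hat F=\Theta_n(\Phi(\tilde T))$, up to a change of size $o_P(n^{-1/2})$ at the ends. By Theorem 1(i), $A_n=\sqrt n(\hat F-F_{\mu_n,\sigma_n})$ therefore converges weakly to $\varphi\mathbb G$.

The process in the statement equals $\iint\psi\,dA_n\,d(\hat F+F_{\mu_n,\sigma_n})$. If $A$ is the distribution function of a signed measure of mass zero, then $|\int\psi(y,y',r)\,dA(y)|\le C\|A\|_\infty$. For every smooth compactly supported $A$, it follows that
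$$\Big|\iint\psi\,dA_n\,d(\hat F+F_{\mu_n,\sigma_n}-2F)\Big|\le4C\|A_n-A\|_\infty+C\|A'\|_1\,\|\hat F+F_{\mu_n,\sigma_n}-2F\|_\infty .$$
By tightness, finitely many such $A$ approximate $A_n$ as closely as we wish with high probability. The left side is thus $o_P(1)$, uniformly in $r$. The remaining term $2\int\psi_1\,dA_n$ is a bounded linear function of $A_n$, and the result follows. ∎

When a model for $\rho$ is available, the scale is no longer a slow parameter. We express this as follows.

**(A3)** $\sqrt n(\sigma_n-1)$ converges in distribution to $v\xi_1$ for some constant $v$, jointly with the convergence in Theorem 1(i).

If $\rho$ is known, Theorem 1(iii) gives (A3) with $\hat s=\hat\kappa^{-1/2}$ and $v^2=1/2$. Section 4.2 verifies (A3) for ARFIMA processes with unknown parameters.

Fix $r$. Let $\alpha_{p,q}$ be the coefficients of $\psi(G(x),G(x'),r)$ defined as in Lévy-Leduc et al. (2011a), that is, its integrals against products of monic Hermite polynomials. Their generating function gives
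$$U(F_{\mu,1},r)=U(F,r)+\sum_{m\ge1}A_m\mu^m,\qquad A_m=\sum_{p+q=m}\frac{\alpha_{p,q}}{p!\,q!}. \tag{9}$$
Define the *shift rank* $m^*$ as the first $m$ with $A_m\ne0$. It is at least the Hermite rank. If all $A_m$ vanish, set $m^*=\infty$ and read the powers of order $m^*$ below as zero.

**Corollary 4.** *Assume (A1)–(A3). Take $\hat m=\sum_iw_i\hat T(Y_i)$, where $\sum_iw_i=1$, $\sum_iw_i^2=O(1/n)$ and $\operatorname{Var}(\sum_iw_iX_i)=O(\tau_n^2)$; the weights $w_i=1/n$ qualify. Then*
$$U(\hat F,r)-U(F,r)=A_{m^*}\Big(\sum_iw_iX_i\Big)^{m^*}+\frac{N_n}{\sqrt n}+o_P(\tau_n^{m^*}+n^{-1/2}), \tag{10}$$
*where $N_n$ converges in distribution to the centered normal variable $\dot U(\mathbb G-v\xi_1h_1,r)$.*

*If $\dot U(\cdot,r)$ does not vanish on $\mathcal U$, the rate is optimal: no estimator has error $o_P(\tau_n^{m^*}+n^{-1/2})$ under $F$, under $F_{\tau_n,1}$ and under every $F_{n,u}$. If $v^2=1/2$ and $\tau_n^{m^*}=o(n^{-1/2})$, the asymptotic variance equals the bound $V$ of (7).*

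*Proof.* By (5), $\mu_n=\sum_iw_iX_i+o_P(\tau_n)$. Since $\psi$ is bounded, $U(F_{\mu,\sigma},r)$ is smooth in $(\mu,\sigma)$. Its derivative in $\sigma$ at $(0,1)$ is $-\dot U(h_1,r)$. Corollary 3 and (9) now give (10).

The argument of Corollary 3 shows that $\vartheta=U(\cdot,r)$ has derivative $\dot\vartheta=\dot U(\cdot,r)$. This functional is continuous for $I^{1/2}$, by (26) below. Hence the alternatives $F_{\tau_n,1}$ and suitable $F_{n,u}$ change the parameter by amounts of exact order $\tau_n^{m^*}$ and $n^{-1/2}$. They are contiguous to $F$ by Theorem 2, so neither rate can be improved, even along a subsequence. The last assertion follows from (2) and $\gamma_1=1$. ∎

**Remark 4.** For Hermite rank two and $D<1/2$, the limit found by Lévy-Leduc et al. (2011a) is proportional to $\alpha_{1,1}Z_1^2+\alpha_{2,0}Z_2$, where $Z_1$ is Gaussian and $Z_2$ is a Rosenblatt variable. With equal weights, (10) has $(\alpha_{1,1}+\alpha_{2,0})Z_1^2$ in its place. If $\alpha_{1,1}+\alpha_{2,0}=0$, the rate improves by a power of $n$.

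## 4. Applications

### 4.1. Center of symmetry and the Hodges-Lehmann estimator

Assume that $F$ has a continuous positive density on $\mathbb R$ and is symmetric about an unknown point $\theta$. In the usual long-memory models, the error of the Hodges-Lehmann estimator is of exact order $\tau_n$ [Dehling and Taqqu (1989), Lévy-Leduc et al. (2011a)]. If $F$ is Gaussian, the $F_{\mu,1}$ are its translates, and Theorem 2(ii) shows that this rate is optimal.

Suppose now that $F$ is not Gaussian. The function $T$ is continuously differentiable, odd about $\theta$, and not affine. Fix $l$ large enough that $T'$ is not constant on $[\theta,\theta+l]$. Let $\hat\theta$ minimize
$$M_n(t)=\min_{a\in\mathbb R}\int_0^l\{\hat T(t+y)+\hat T(t-y)-a\}^2\,dy$$
over the points $t$ within $1/\log n$ of the sample median. This interval contains $[\theta-n^{-1/3},\theta+n^{-1/3}]$ with probability tending to one, because the median converges at a polynomial rate by (13) below.

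The minimizer does not change if $\hat T$ is replaced by $\tilde T$. Put $x_y=T(\theta+y)$ and $\mathbb H_n=\sqrt n(\tilde T\circ G-\mathrm{id})$. For $t=\theta+s/\sqrt n$ in the interval, Theorem 1(i) gives, uniformly in $s$ and $y$,
$$\sqrt n\{\tilde T(t+y)+\tilde T(t-y)\}=2sT'(\theta+y)+\mathbb H_n(x_y)+\mathbb H_n(-x_y)+o_P(1+|s|).$$
Let $\nu(y)$ be $T'(\theta+y)$ minus its mean over $[0,l]$. Since $\nu\ne0$, the minimizing $s$ is $O_P(1)$, and it is asymptotically equal to the solution of the linear least squares problem. This proves the following result.

**Proposition 5.** *Assume (A1) and (A2), and let $F$ be symmetric and non-Gaussian as above. For every $D\in(0,1)$,*
$$\sqrt n(\hat\theta-\theta)\xrightarrow{d}-\frac{\int_0^l\nu(y)\{\mathbb G(x_y)+\mathbb G(-x_y)\}\,dy}{2\int_0^l\nu(y)^2\,dy},$$
*which is a centered normal variable.*

Relative to $\hat\theta$, the Hodges-Lehmann estimator and the sample mean therefore have asymptotic efficiency zero. In this family, the Gaussian distribution is the only one at which their rate is optimal.

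### 4.2. Whittle estimator computed from ranks

Let $(X_i)$ be an ARFIMA process. Suppose that its parameter $\beta$ is interior to a compact identifiable set of stationary invertible models with $0<d<1/2$, where $D=1-2d$. Write its spectral density as a multiple of $k_\beta$, with $\int\log k_\beta=0$, and let $\varpi_j(\beta)$ be the Fourier coefficients of $1/k_\beta$.

The Whittle estimator $\hat\beta(x)$ minimizes $Q(\beta,x)=\sum_j\varpi_j(\beta)\hat r_{|j|}(x)$. The associated estimator of the variance is $\mathsf s(x)^2=Q(\hat\beta(x),x)\int k_{\hat\beta(x)}$. For the Gaussian sample $X$, the pair $(\hat\beta,\mathsf s)$ is efficient, and its error is asymptotically a vector of centered quadratic forms with a normal limit at the rate $\sqrt n$ [Fox and Taqqu (1986), Dahlhaus (1989)].

Apply these estimators to the $\hat T(Y_i)$, and call the results $\hat\beta$ and $\hat s$. By affine equivariance, $\hat\beta=\hat\beta(\tilde X)$ and $\sigma_n=\mathsf s(\tilde X)$. The $\varpi_j(\beta)$ and their first two derivatives are $O(|j|^{-1-\epsilon})$, uniformly in $\beta$. By (4), replacing $X$ by $\tilde X$ changes $Q$ and these derivatives by $o_P(n^{-1/2})$, uniformly in $\beta$. The limiting contrast has a unique minimizer with a nonsingular Hessian, so $\hat\beta$ and $\mathsf s$ also change by $o_P(n^{-1/2})$.

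The Hermite coefficients of the process in Theorem 1(i) are approximated by elements of the Wiener chaoses of orders at least three; see (28). The Peccati-Tudor theorem [Nourdin and Peccati (2012), Theorem 6.2.3] therefore makes them asymptotically independent of the quadratic forms. We obtain:

**Proposition 6.** *In the ARFIMA model with unknown $G$, the rank-based estimator $\hat\beta$ has the same limit distribution as the Whittle estimator computed from the unobserved $X_i$, for every $0<d<1/2$. Moreover, (A3) holds, and $v^2$ is the Gaussian information bound for the logarithm of the standard deviation.*

### 4.3. Sample correlation integral and Shamos scale estimator

Take $\psi(y,y',r)=\mathbb 1\{|y-y'|\le r\}$, and put $z=\Phi^{-1}(3/4)$. The reweighted Shamos estimator is
$$\hat\sigma=\frac1{\sqrt2\,z}\inf\{r:U(\hat F,r)\ge1/2\}.$$
Its construction does not assume that $F$ is Gaussian. We evaluate it at $G(x)=\theta+\sigma x$, where the ordinary correlation integral and the ordinary Shamos estimator have errors of order $n^{-D}L(n)$ and non-Gaussian limits for $D<1/2$ [Lévy-Leduc et al. (2011a)].

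Here $U(F_{\mu_n,\sigma_n},r)=2\Phi(r/(\sqrt2\sigma\sigma_n))-1$ does not depend on $\mu_n$. The shift rank is thus infinite, although the Hermite rank is two. With $x=r/(\sqrt2\sigma)$, a Gaussian integral in (8) gives
$$\dot U(h_k,r)=2^{(3-k)/2}\varphi(x)h_k(x)\quad\text{for odd }k,$$
and $\dot U(h_k,r)=0$ for even $k$. Corollary 3 and the delta method for quantiles [van der Vaart (1998), Lemma 21.3] then give the following result.

**Proposition 7.** *Assume (A1)–(A3), let $F$ be Gaussian with standard deviation $\sigma$, and take $\hat m$ as in Corollary 4. For every $D\in(0,1)$, the process $\sqrt n\{U(\hat F,r)-U(F,r)\}$, $r\ge0$, converges weakly to a Gaussian process, and*
$$\sqrt n\Big(\frac{\hat\sigma}\sigma-1\Big)\xrightarrow{d}\mathcal N\Big(0,\ v^2+\sum_{k=3,5,\dots}\frac{2^{1-k}h_k(z)^2}{z^2(k+\gamma_k)}\Big). \tag{11}$$

Since $\gamma_k\ge0$, the series in (11) is less than $0.106$. When $\rho$ is known or of ARFIMA type, $v^2\ge1/2$ is the Gaussian information bound. The efficiency of $\hat\sigma$ relative to Gaussian maximum likelihood is then above $82\%$ for every $D$. For $D<1/2$, the efficiency of the ordinary Shamos estimator and of the sample standard deviation is zero. Theorem 2(iii) shows that this gain requires some information on the spectrum.

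## 5. Proofs of Theorems 1 and 2

The function $\hat T\circ G$ does not depend on $G$, so we take $G$ to be the identity. The letter $C$ denotes constants that may depend on $f$.

Potter's bounds give $f(s)\le Cf(\lambda)$ for $|s|\ge|\lambda|/2$, and hence $f*f\le Cf$. By Karamata's theorem, the mean of $f$ over $[-s,s]$ is at most $Cf(s)$. These two bounds show that the Hardy-Littlewood maximal function of $f$ is at most $Cf$. Since $f\in L^q$ for some $q>1$, the Hausdorff-Young inequality provides an integer $J\ge3$ with $\rho\in\ell^{J-1}$. In particular, $f^{*k}$ is bounded uniformly in $k\ge J$. Altogether, for some $\underline f>0$ and all $k,m\ge1$,
$$\underline f\le f\le\frac C{|\lambda|},\quad f^{*k}\le Cf,\quad\mathcal K_m*f\le Cf,\quad\sum_j|\rho(j)|^{J-1}<\infty,\quad\sup_{j\ne0}|\rho(j)|<1. \tag{12}$$

Put $\eta=n^{-1/(2J)}$, so that $\eta\ge n^{-1/6}$. The maximal correlation of two jointly Gaussian vectors is their largest canonical correlation [Kolmogorov and Rozanov (1960)]. For $(X_i,X_{i+j})$ and $(X_l,X_{l+j})$, it is at most $C\max_{e\in\{0,\pm1\}}|\rho(i-l+ej)|$. By Hölder's inequality, uniformly in $j$ and in $N\subset\{1,\dots,n\}$,
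$$\operatorname{Var}\Big(\frac1n\sum_{i\in N}\zeta(X_i,X_{i+j})\Big)\le C\eta^2\,\mathbb E\,\zeta(X_0,X_j)^2 . \tag{13}$$

### 5.1. Lemmas used in the proof of Theorem 1

We write $A\prec B$, or $A=O_\prec(B)$, if $\mathbb P(|A|>n^\epsilon B)\to0$ for every $\epsilon>0$. When the terms depend on $x$ or $i$, the event includes all their values. The same holds for degrees of order $K$ and lags of order $K^4$. There are only $n^{o(1)}$ of these, so moment bounds give this uniformity by Markov's inequality.

Since $(\log n)^{CK}=n^{o(1)}$, the Hermite polynomials of degree $O(K)$ and their derivatives are $n^{o(1)}$ on $[-\log n,\log n]$. So are their coefficients and their Gaussian moments of any fixed order. With probability tending to one, all the $X_i$ and $t_i$ are $O(\sqrt{\log n})$.

Define
$$p_n=-\sum_{k=1}^J\frac{S_k}{\sqrt k}h_{k-1},\qquad R=F_n-\Phi-\varphi p_n,\qquad\mathcal X=\{x:\Phi(-|x|)\ge2n^{-2/3}\}.$$
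By (13), the coefficients of $p_n$ are $\prec\eta$. On $\mathcal X$ we have $n\varphi\ge n^{1/3}$. At most $O_P(n^{1/3})$ of the $X_i$ lie outside $\mathcal X$.

**Lemma 8.** *For $x,x'\in\mathcal X$ with $|x-x'|\le\eta$,*
$$R(x)\prec(\varphi(x)/n)^{1/2},\qquad R(x)-R(x')\prec(\eta\varphi(x)/n)^{1/2}. \tag{14}$$
*The sequence $\sqrt nR$ is asymptotically tight in $\mathcal D([-\infty,\infty])$, with continuous limit points. For $k=O(K)$,*
$$\int Rh_k\,dx=-\frac{S_{k+1}}{\sqrt{k+1}}\mathbb 1\{k\ge J\}\prec n^{-1/2},\qquad\int_{\mathcal X^c}|Rh_k|\,dx\prec n^{-2/3}. \tag{15}$$

*Proof.* We use the standard device of splitting off a white noise. Write $X$ as the sum of a Gaussian white noise of variance $\underline f/2$ and an independent stationary Gaussian sequence $Z$ of variance $\varsigma^2<1$. Given $Z$, the $X_i$ are independent. Put $R_1=F_n-\mathbb E(F_n\mid Z)$ and $R_2=R-R_1$. By (1),
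$$R_2=\varphi\sum_{k\ge1}\frac{\theta_k}{\sqrt k}h_{k-1},\qquad\theta_k=S_k\mathbb 1\{k\le J\}-\mathbb E(S_k\mid Z).$$
For $k\le J$, conditional independence gives $\mathbb E\theta_k^2\le1/n$. For $k>J$, we have $\mathbb E(h_k(X_i)\mid Z)=\varsigma^kh_k(Z_i/\varsigma)$. The correlations of $Z$ are in $\ell^J$, so $\mathbb E\theta_k^2\le C\varsigma^{2k}/n$.

Cramér's inequality $|h_k|\le C\varphi^{-1/2}$ and the identity $(\varphi h_{k-1})'=-\sqrt k\varphi h_k$ now give
$$|R_2|+|R_2'|\le C\varphi^{1/2}\sum_k|\theta_k|=\varphi^{1/2}O_P(n^{-1/2}).$$
This proves (14) and tightness for $R_2$.

Let $\nu$ be the measure with distribution function $\mathbb E(F_n\mid Z)=\Phi+\varphi p_n+R_2$. At $x\in\mathcal X$, its density and its smaller tail are $\prec\varphi(x)$. Condition on $Z$, apply Bernstein's inequality to the intervals whose endpoints are the $j/n$-quantiles of $\nu$, and use monotonicity between these points. With probability tending to one, the increment of $R_1$ over every interval $E$ is then at most
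$$C\{(\nu(E)\log n/n)^{1/2}+\log n/n\}.$$
This gives (14) for $R_1$.

The empirical process of independent variables is asymptotically equicontinuous for the metric induced by their average distribution function, uniformly over continuous laws [Shorack and Wellner (1986), Section 3.3]. Here that function tends uniformly to $\Phi$ in probability, so $\sqrt nR_1$ is tight.

The identity in (15) is an integration by parts, and $\mathbb ES_{k+1}^2\le C/n$ for $k\ge J$. The last bound follows from $\mathbb E|F_n(x)-\Phi(x)|\le2\Phi(-|x|)$ and the Gaussian tail estimate. ∎

The next lemma is a Cornish-Fisher inversion. It shows that the slow part of the error of the normal scores can be undone by a polynomial.

**Lemma 9.** *There are random polynomials $P_n$ and $Q_n$ of bounded degree such that the coefficients of $P_n-\mathrm{id}$ and $Q_n-\mathrm{id}$ are $\prec\eta$, and those of $Q_n\circ P_n-\mathrm{id}$ are $\prec n^{-2}$. The function $e(x)=P_n(T_n(x))-x$ satisfies, on $\mathcal X$,*
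$$e(x)=\frac{R(x)}{\varphi(x)}+O_\prec\big(\eta\,(n\varphi(x))^{-1/2}\big),\qquad T_n(x)-x\prec\eta . \tag{16}$$
*With $e_i=e(X_i)$,*
$$\frac1n\sum_i|e_i|\prec n^{-1/2},\qquad\frac1n\sum_ie_i^2\prec n^{-2/3},\qquad\frac1n\sum_i|t_i-X_i|\prec\eta . \tag{17}$$

*Proof.* Put $\Psi=\Phi+\varphi p_n$. Then $\Psi(t+w)-\Phi(t)=\varphi(t)\{w-\Gamma(t,w)\}$, where
$$\Gamma(t,w)=\int_0^w(1-e^{-ts-s^2/2})\,ds-e^{-tw-w^2/2}p_n(t+w).$$
Replace the two exponentials by their Taylor polynomials of order $4J$, and iterate the resulting map $4J$ times, starting from $w=0$. Each iterate is a polynomial in $t$ of bounded degree, with coefficients $\prec\eta$.

For $|t|\le\log n$ and $w\prec\eta$, the truncated map has derivative $\prec\eta$ in $w$, and it differs from $\Gamma$ by $\prec\eta^{4J}=n^{-2}$. Let $w(t)$ be the last iterate, and put $P_n(t)=t+w(t)$. Then
$$\Psi(P_n(t))-\Phi(t)\prec n^{-2}\varphi(t).$$

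Similarly, $4J$ iterations of $Q\mapsto\mathrm{id}-w\circ Q$, starting from the identity, give $Q_n$ with $P_n\circ Q_n-\mathrm{id}\prec n^{-2}$ on bounded intervals. As $P_n'$ is close to $1$, the same bound holds for $Q_n\circ P_n-\mathrm{id}$ on $[-1,1]$. It therefore holds for the coefficients of this polynomial.

On $\mathcal X$, (14) gives $F_n-\Phi\prec\eta\varphi$. Hence no clipping occurs there, and $T_n(x)-x\prec\eta$. For $y=P_n(T_n(x))$, we get $y-x\prec\eta$ and
$$\Psi(y)-\Psi(x)=R(x)+O_\prec(n^{-2}\varphi(x)).$$
Between $x$ and $y$, $\Psi'=\varphi(x)\{1+O_\prec(\eta)\}$. This proves (16).

For (17), use (14) and (16) together with $\mathbb E[\varphi(X_0)^{-1}\mathbb 1_{\mathcal X}(X_0)]=O(\sqrt{\log n})$. The $O_P(n^{1/3})$ observations outside $\mathcal X$ each have $|e_i|+|t_i-X_i|\prec1$. ∎

**Lemma 10.** *Let $\zeta_j(x,x')$, $|j|<n$, be deterministic polynomials of degree $O(K)$ with coefficients $n^{o(1)}$, uniformly in $j$. Put $m_j(x)=\mathbb E[\zeta_j(X_0,X_j)\mid X_0=x]$ and $N_j=\{i:1\le i,\,i+j\le n\}$. For deterministic $\pi_j\ge0$ with $\sum_j\pi_j\le n^{o(1)}$,*
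$$\sum_j\pi_j\Big|\frac1n\sum_{i\in N_j}e_i\,\zeta_j(X_i,X_{i+j})-\frac{|N_j|}n\int Rm_j\,dx\Big|\prec(\eta/n)^{1/2}. \tag{18}$$

*Proof.* Partition $\mathcal X$ into $O(\eta^{-1}\log n)$ intervals $E$ of length at most $\eta$, and choose $x_E\in E$. Let $\bar e$ equal $R(x_E)/\varphi(x_E)$ on $E$ and zero outside $\mathcal X$. By (14) and (16), both $e$ and $R/\varphi$ differ from $\bar e$ on $\mathcal X$ by $\prec\eta^{1/2}(n\varphi)^{-1/2}$.

Replace $e$ by $\bar e$ in the average, and $R$ by $\bar e\varphi$ in the integral. The error is $\prec(\eta/n)^{1/2}$, uniformly in $j$. Indeed, $\varphi^{1/2}$ is integrable, and the region $\mathcal X^c$ contributes $\prec n^{-2/3}$ to both terms.

What remains for lag $j$ is $\sum_E\bar e(x_E)V_{E,j}$, where
$$V_{E,j}=\frac1n\sum_{i\in N_j}\big\{\mathbb 1_E(X_i)\zeta_j(X_i,X_{i+j})-\mathbb E[\mathbb 1_E(X_0)\zeta_j(X_0,X_j)]\big\}.$$
By (13), $\mathbb E|V_{E,j}|\le n^{o(1)}\eta\,(\eta\varphi(x_E))^{1/2}$. Also $\bar e(x_E)\prec(n\varphi(x_E))^{-1/2}$, simultaneously for all $E$. Summing over $E$ and $j$ and applying Markov's inequality gives (18). ∎

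For a bounded real even function $\chi$, let $\chi*X$ denote $X$ filtered with transfer function $\chi$. Define
$$W^\chi(u)=\frac1{\sqrt n}\sum_{i=1}^n\Big\{(\chi*X)_i\,u(X_i)-\Big(\int\chi f\Big)u'(X_i)\Big\},\qquad W_k^\chi=W^\chi(h_k).$$
For $\chi=1/f$, write $X^*$, $W^*(u)$ and $W_k^*$.

**Lemma 11.** *(i) The variable $W_k^\chi$ belongs to the Wiener chaos of order $k+1$. If $r_1$ and $r_2$ are the Fourier coefficients of $\chi^2f$ and $\chi f$, then*
$$\mathbb E(W_k^\chi)^2=\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)\{r_1(j)\rho(j)^k+k\,r_2(j)^2\rho(j)^{k-1}\}. \tag{19}$$
*This is at most $Ck\|\chi f\|_2^2$ for $k\ge1$, and at most $C\|\chi f\|_\infty^2$ for $k=0$.*

*(ii) If $u$ belongs to $\mathcal U$ or is a centered polynomial, then $W^*(u)$ converges in distribution to $\mathcal N(0,I(u))$.*

*Proof.* (i) The summand is the Wick product of $(\chi*X)_i$ and $h_k(X_i)$, and (19) is the diagram formula. For $k\ge1$, the first part of the sum is $\int\chi^2f\,(\mathcal K_n*f^{*k})$. By (12), this is at most $C\int\chi^2f^2$. The second part is at most $k\|\chi f\|_2^2$ by Parseval's identity. For $k=0$, the sum is at most $\sup\chi^2f$.

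(ii) We have $\mathbb E(X_i^*X_j)=\mathbb 1\{i=j\}$ and $\mathbb E(X_i^*X_j^*)=\omega(i-j)$, where $\omega$ denotes the Fourier coefficients of $1/f$. Put $W=W^*(u)$. Gaussian integration by parts in each $X_i^*$ gives $\mathbb E[We^{itW}]=it\,\mathbb E[\Gamma_ne^{itW}]$, where
$$\Gamma_n=\frac1n\sum_iu(X_i)\{X_i^*u'(X_i)-u''(X_i)\}+\frac1n\sum_{i,j}\omega(i-j)u(X_i)u(X_j). \tag{20}$$
By the ergodic theorem, the first term converges in $L^1$ to $\mathbb Eu'(X_0)^2=\sum_kku_k^2$.

The second term is $\int\mathcal I_n/f$, where $\mathcal I_n$ is the periodogram of the sequence $u(X_i)$. This sequence has spectral density $f_u=\sum_ku_k^2f^{*k}$. For a trigonometric polynomial $\chi$, the ergodic theorem gives $\int\chi\mathcal I_n\to\int\chi f_u$ in $L^1$. Moreover,
$$\mathbb E\int|1/f-\chi|\,\mathcal I_n=\int|1/f-\chi|\,(\mathcal K_n*f_u)\to\int|1/f-\chi|f_u,$$
and the last integral can be made arbitrarily small. Hence the second term of (20) converges in $L^1$ to $\int f_u/f=\sum_k\gamma_ku_k^2$.

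Thus $\Gamma_n\to I(u)$ in $L^1$. The characteristic function $\phi_n$ of $W$ therefore satisfies $\phi_n'(t)=-tI(u)\phi_n(t)+o(1)$, locally uniformly, which proves (ii). ∎

**Lemma 12.** *There are deterministic even trigonometric polynomials $c=c^{(n)}$ of degree at most $K^4$ such that*
$$0\le cf\le C,\qquad\int cf=1,\qquad cf\to1\ \text{almost everywhere}.$$
*Moreover, $\hat\kappa\to1$ in probability, and*
$$\tilde c:=\frac{\hat c}{\hat\kappa}=c+\sum_{0\le j<K^4}\delta_j\,|1-e^{i\lambda}|^2\cos j\lambda,\qquad\delta_j\prec\eta . \tag{21}$$

*Proof.* The function $g=|1-e^{i\lambda}|^2f$ is bounded, and (A1) gives $g(s)\ge g(\lambda)/C$ for $|s|\ge|\lambda|/2$. Since $\mathcal K_K\ge K/C$ on $[-1/K,1/K]$, the function $g_K=1/K+\mathcal K_K*g$ is at least $g/C$. It converges to $g$ almost everywhere.

The Lipschitz constant of $1/g_K$ is $O(K^3)$. Hence $q=\mathcal K_{K^4}*(1/g_K)$ differs from $1/g_K$ by $O(K^{-1}\log K)$, uniformly. It follows that $qg$ is bounded and tends to $1$ almost everywhere. Take $c=|1-e^{i\lambda}|^2q/\int qg$.

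By (13) and (17), $\|\hat g-g_K\|_\infty\prec\eta$. Both functions are at least $1/K$, so $\|\hat q-q\|_\infty\prec\eta$. This gives the remaining assertions. ∎

From now on, put $W_k=W_k^c$ and $\gamma_{k,n}=\int cf^{*k}=\sum_jc_j\rho(j)^k$. By (12) and Lemmas 11 and 12,
$$0\le\gamma_{k,n}\le C,\qquad\gamma_{1,n}=1,\qquad\mathbb EW_k^2\le Ck,$$
and, for each fixed $k\ge1$,
$$\gamma_{k,n}\to\gamma_k,\qquad\mathbb E(W_k-W_k^*)^2\to0. \tag{22}$$

### 5.2. Proof of Theorem 1

Dividing $\hat q$ by $\hat\kappa$ multiplies the maximizer of (3) by $\hat\kappa^{1/2}$. We make this normalization. The quadratic part of (3) then becomes $-(2n)^{-1}\sum_iP(t_i)\,(\tilde c*P(t))_i$, apart from $n^{o(1)}$ boundary terms. Such terms change each average below by $\prec1/n$, and we omit them.

The function $\Lambda_n$ is unchanged when a constant is added to $P$, and $K\ge\deg P_n$ for large $n$. We may therefore use the parametrization $P=P_n+\sum_{k=1}^Ks_kh_k$.

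*1) The gradient.* Put $y_i=P_n(t_i)=X_i+e_i$. At $s=0$, the derivative $\partial\Lambda_n/\partial s_k$ equals $-d_k$, where
$$d_k=\frac1n\sum_i\Big\{(\tilde c*y)_i\,h_k(t_i)-\frac{h_k'(t_i)}{P_n'(t_i)}\Big\}.$$
Let $u=h_k\circ Q_n$. This polynomial has degree $O(K)$, and the coefficients of $u-h_k$ are $\prec\eta$. By Lemma 9, we may replace $h_k(t_i)$ by $u(y_i)$ and $h_k'(t_i)/P_n'(t_i)$ by $u'(y_i)$, with an error $\prec n^{-2}$.

Expand to first order in the $e_i$. Using (17), the symmetry of $\tilde c$ and $\int\tilde cf=1$, we obtain
$$d_k=\frac{W^{\tilde c}(u)}{\sqrt n}+\frac1n\sum_ie_i\big\{(\tilde c*u(X))_i+(\tilde c*X)_i\,u'(X_i)-u''(X_i)\big\}+O_\prec(n^{-2/3}).$$

The map $(\chi,u)\mapsto W^\chi(u)$ is bilinear. Expand $u$ in Hermite polynomials and $\tilde c$ as in (21). Each function $|1-e^{i\lambda}|^2f\cos j\lambda$ is bounded by $C$, so Lemma 11(i) gives $W^{\tilde c}(u)=W_k+O_\prec(\eta)$.

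In the second term, replacing $(\tilde c,u)$ by $(c,h_k)$ costs $\prec\eta n^{-1/2}$, by (17). The expression in braces then has the following conditional mean given $X_i=x$:
$$\gamma_{k,n}h_k(x)+xh_k'(x)-h_k''(x)=(k+\gamma_{k,n})h_k(x).$$
Lemma 10 yields
$$d_k=\frac{W_k}{\sqrt n}+(k+\gamma_{k,n})\int Rh_k\,dx+O_\prec\big((\eta/n)^{1/2}\big)\prec n^{-1/2}. \tag{23}$$

*2) The maximizer.* On the ball $|s|\le n^{-1/3}$, we have $P'=1+O_\prec(\eta)$ on $[-\log n,\log n]$. By (13), (17) and (21), uniformly on this ball,
$$-\frac{\partial^2\Lambda_n}{\partial s_k\partial s_l}=\frac1n\sum_i\Big\{\frac{h_k'(t_i)h_l'(t_i)}{P'(t_i)^2}+h_k(t_i)\,(\tilde c*h_l(t))_i\Big\}=(k+\gamma_{k,n})\mathbb 1\{k=l\}+O_\prec(\eta).$$
The gradient at the center is $\prec n^{-1/2}$, and $\Lambda_n$ is concave. With probability tending to one, $\Lambda_n$ therefore has a unique global maximizer, which lies in the ball and defines a polynomial increasing on $[-\log n,\log n]$. Its coordinates are
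$$\hat s_k=\frac{\beta_k}{\sqrt n}+O_\prec\big((\eta/n)^{1/2}\big),\qquad\beta_k=-\frac{W_k}{k+\gamma_{k,n}}-\sqrt n\int Rh_k\,dx .$$

By (15), $\beta_1=-W_1/2$. Undo the normalization, put
$$b_n=\hat\kappa^{-1/2}\Big(1-\frac{W_1}{2\sqrt n}\Big), \tag{24}$$
and let $a_n$ absorb the additive constant. By (16), for $x\in\mathcal X$,
$$\tilde T(x)=x+\frac{\mathbb G_n(x)}{\sqrt n}+O_\prec\big(\eta^{1/2}(n\varphi(x))^{-1/2}\big),\qquad\mathbb G_n=\frac{\sqrt nR}\varphi+\sum_{k=2}^K\beta_kh_k . \tag{25}$$

*3) Tightness of $\varphi\mathbb G_n$.* The term $\sqrt nR$ is tight by Lemma 8. To treat the sum, we first show that $\mathbb E\beta_k^2\le C/k^2$. This is clear for $k<J$.

For $k\ge J$, the identity $xh_k-h_k'=\sqrt{k+1}\,h_{k+1}$ gives $W_k=W_k^{c-1}+\sqrt{(k+1)n}\,S_{k+1}$. With (15), this gives
$$\beta_k=-\frac{W_k^{c-1}}{k+\gamma_{k,n}}+\frac{(\gamma_{k,n}-1)\sqrt n\,S_{k+1}}{\sqrt{k+1}\,(k+\gamma_{k,n})}.$$
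For $\chi=c-1$, the coefficients $r_1$ and $r_2$ in (19) are bounded, and $r_2(0)=0$. Hence, by (12),
$$\mathbb E(W_k^{c-1})^2\le C\sum_j|\rho(j)|^k+Ck\sum_{j\ne0}|\rho(j)|^{k-1}\le C.$$
Since $n\,\mathbb ES_{k+1}^2\le C$, the bound on $\beta_k$ follows.

Mehler's formula gives $\sum_kr^kh_k(x)^2\le(1-r)^{-1/2}e^{x^2/2}$ for $0<r<1$. Taking $r=1-1/N$, we get
$$\sum_{k\le N}h_k(x)^2\le C\sqrt N\,e^{x^2/2}. \tag{26}$$
Summation over dyadic blocks and the Cauchy-Schwarz inequality then give
$$\mathbb E\sup_x\Big(\varphi(x)\sum_{N<k\le K}\beta_kh_k(x)\Big)^2\le CN^{-1/4}\sum_kk^{3/4}\,\mathbb E\beta_k^2\le CN^{-1/4}. \tag{27}$$
Thus $\varphi\mathbb G_n$ is asymptotically tight. Its limit points are continuous and vanish at $\pm\infty$.

*4) The limit.* For fixed $x$ and large $n$, (1) and (15) give the following expansion in $L^2(\mathbb P)$:
$$\mathbb G_n(x)=-\sum_{k=2}^K\frac{W_k}{k+\gamma_{k,n}}h_k(x)-\sum_{k>K}\frac{\sqrt n\,S_{k+1}}{\sqrt{k+1}}h_k(x). \tag{28}$$
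The coefficients lie in different chaoses, and the $k$th has variance at most $C/k$. By (26), the terms with $k>N$ are negligible as $N\to\infty$, uniformly in $n$. By (22), Lemma 11(ii) and the Cramér-Wold device, the $W_k$, $k\ge1$, converge jointly to independent $\mathcal N(0,k+\gamma_k)$ variables. Hence $\varphi\mathbb G_n$ converges weakly to $\varphi\mathbb G$.

On $\mathcal X$, (25) gives $\tilde T(x)-x\prec(n\varphi(x))^{-1/2}\le n^{-1/6}$. A Taylor expansion yields
$$\sqrt n\{\Phi(\tilde T(x))-\Phi(x)\}=\varphi(x)\mathbb G_n(x)+O_\prec(\eta^{1/2}).$$
Outside $\mathcal X$, the monotonicity of $\tilde T$ shows that the left side is $\prec n^{-1/6}$. There $\varphi\mathbb G_n$ also tends to zero uniformly. This proves (i). Part (iii) follows from (24), since $W_1/2$ has asymptotic variance $1/2$.

*5) Proof of (ii).* Put $\tilde e_i=\tilde X_i-X_i$. By (16) and (25),
$$\tilde e_i=e_i+n^{-1/2}\sum_{k=2}^K\beta_kh_k(X_i)+\varrho_i,\qquad\frac1n\sum_i|\varrho_i|\prec(\eta/n)^{1/2}.$$
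The $\tilde e_i$ also satisfy the first two bounds of (17).

We have $\int Rh_0\,dx=\int Rh_1\,dx=0$. For $k\ge2$, the variable $h_k(X_i)$ is orthogonal to the constants and to every $X_l$. Lemma 10 and (13) therefore give
$$\frac1n\sum_i\tilde e_i\prec(\eta/n)^{1/2},\qquad\sum_j\pi_{|j|}\Big|\frac1n\sum_{i\in N_j}\tilde e_iX_{i+j}\Big|\prec(\eta/n)^{1/2}.$$
The remaining terms of $\hat r_j(\tilde X)-\hat r_j(X)$ are bounded by multiples of $n^{-1}\sum_i\tilde e_i^2\prec n^{-2/3}$ and of $|\bar X|\,n^{-1}\sum_i|\tilde e_i|\prec\eta n^{-1/2}$. This proves (4).

For (5), note that $\sum_i\tilde e_i^2\,\mathbb 1_{\mathcal X}(X_i)\prec1$, and apply the Cauchy-Schwarz inequality. The other indices contribute $\prec\sum_i|w_i|\mathbb 1_{\mathcal X^c}(X_i)$, a sum whose mean is $O(n^{-2/3})$. ∎

### 5.3. Proof of Theorem 2

(i) Write $\mathbf u=(u(X_i))_{i\le n}$. The change of variables formula shows that the log-likelihood ratio equals
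$$-\Delta_n(u)-\frac1{2n}\Big\{\mathbf u'\Omega_n\mathbf u+\sum_iu'(X_i)^2\Big\}+O(n^{-1/2}),$$
where
$$\Delta_n(u)=\frac1{\sqrt n}\sum_i\{(\Omega_nX)_i\,u(X_i)-u'(X_i)\}.$$
Since $\mathbb E(X_i^*\mid X_1,\dots,X_n)=(\Omega_nX)_i$, the variable $\Delta_n(u)$ is the conditional expectation of $W^*(u)$ given the sample.

Let $\Omega_n^*=(\omega(i-j))_{i,j\le n}$. The matrix $\Omega_n^*-\Omega_n$ is the conditional covariance of $(X_i^*)_{i\le n}$, so it is nonnegative. Integration by parts, as in (20), shows that the variances of $W^*(u)$ and $\Delta_n(u)$ differ by $n^{-1}\mathbb E[\mathbf u'(\Omega_n^*-\Omega_n)\mathbf u]$. By (12), the covariance matrix of $\mathbf u$ is at most $C_u\Sigma_n$. Consequently,
$$\mathbb E\{W^*(u)-\Delta_n(u)\}^2=\frac1n\mathbb E[\mathbf u'(\Omega_n^*-\Omega_n)\mathbf u]\le\frac{C_u}n\operatorname{tr}\{(\Omega_n^*-\Omega_n)\Sigma_n\}=C_u\Big(\int\frac{\mathcal K_n*f}f-1\Big)\to0 .$$
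Both $\Delta_n(u)$ and $\mathbf u'\Omega_n\mathbf u/n$ can thus be replaced by their starred versions. Lemma 11(ii) and its proof then give (6).

The norm $I^{1/2}$ is equivalent to $(\int u'^2\varphi)^{1/2}$. Hence the $h_k/\sqrt{k+\gamma_k}$, $k\ge1$, form an orthonormal basis of the completion of $\mathcal U$. Inequality (7) is now the local asymptotic minimax theorem [van der Vaart and Wellner (1996), Theorem 3.11.5].

By (22), the coefficient $-W_k/(k+\gamma_{k,n})$ has asymptotic covariance $u_k$ with the log-likelihood ratio. Le Cam's third lemma shows that under $F_{n,u}$ its limit is shifted by $u_k$. This matches the change in $T$ and proves the assertion in Remark 2.

(ii) Under $F_{\mu,1}$, the vector $(T(Y_i))_{i\le n}$ has law $\mathcal N(\mu\mathbf 1,\Sigma_n)$. The statistic $\tau_n^2\mathbf 1'\Omega_nT(Y)$ is sufficient and has law $\mathcal N(\mu,\tau_n^2)$. By (A1) and Karamata's theorem,
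$$\tau_n^2\le\operatorname{Var}(\bar X)=n^{-1}(\mathcal K_n*f)(0)\le Cn^{-D}L(n).$$

For the reverse bound, let $(v_j)$ equal $1$ on $[1,n]$ and decrease linearly to $0$ over $n$ steps on each side. Its Fourier transform satisfies $|\hat v(s)|\le C\min(n,1/(ns^2))$. Put $\mathbf e_\lambda=(e^{ij\lambda})_{j\le n}$. For $|\lambda|\le1/n$, the Cauchy-Schwarz inequality in the frequency domain and Potter's bounds give
$$\mathbf e_\lambda^*\Omega_n\mathbf e_\lambda=\sup_{w\in\mathbb C^n\setminus\{0\}}\frac{|w^*\mathbf e_\lambda|^2}{w^*\Sigma_nw}\le\int\frac{|\hat v(s-\lambda)|^2}{f(s)}\,\frac{ds}{2\pi}\le\frac{Cn^D}{L(n)}. \tag{29}$$
The case $\lambda=0$ completes the proof of (ii).

(iii) Put $f_0=f\,\mathbb 1\{|\lambda|\le1/n\}$, $\sigma_n'^2=1+\int f_0$ and $f_n=(f+f_0)/\sigma_n'^2$. By Karamata's theorem, $\int f_0\asymp n^{-D}L(n)$. Under $(F_{0,\sigma_n'},f_n)$, the vector $(T(Y_i))_{i\le n}$ has law $\mathcal N(0,\Sigma_n+E_n)$, where $E_n$ is the Toeplitz matrix of $f_0$. Since $E_n$ is nonnegative, the Kullback-Leibler divergence from $\mathcal N(0,\Sigma_n)$ is at most
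$$\frac12\operatorname{tr}(\Omega_nE_n)=\frac12\int f_0(\lambda)\,\mathbf e_\lambda^*\Omega_n\mathbf e_\lambda .$$
This is bounded by (29). ∎
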